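\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\fr}{\mathbf a}
\newcommand{\ba}{\backslash}
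\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Minimal embeddings of space forms]{Minimal isometric embeddings of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every spherical space form, and in particular every lens space, admits a minimal isometric embedding into a round sphere. This answers a question of DeTurck and Ziller, who settled the homogeneous case. The embeddings exist in every sufficiently large degree of the appropriate parity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An isometric immersion of a compact Riemannian manifold into Euclidean space is a \emph{minimal immersion into a sphere} centered at the origin if and only if its coordinates are Laplace eigenfunctions with a common eigenvalue. This is Takahashi's theorem \cite{Ta66}. For the round sphere $S^d$ the coordinates are therefore spherical harmonics of some degree $k$, called the \emph{degree} of the immersion. An orthonormal basis of harmonics gives the \emph{standard immersion}, and do Carmo and Wallach \cite{dCW71} parametrized all the others by a convex body.

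A \emph{spherical space form} is a quotient $\Gamma\ba S^d$ by a finite group of isometries acting freely. DeTurck and Ziller \cite{DZ92} asked which of these spaces admit a minimal isometric immersion or embedding into a sphere. They proved that all the homogeneous ones admit an embedding, by finding minimal orbits in representations of a transitive group. Most space forms are not homogeneous, and that method does not apply to them. Escher \cite{Es96} found a necessary condition on the degree, which excludes all degrees below $28$ for $L(5;1,2)$ and below $20$ for $L(8;1,3)$. For later work, including explicit constructions in dimension three, see \cite{We99}, \cite{EW00} and \cite{To02}. To our knowledge the question has remained open, even for three-dimensional lens spaces.

The aim of this paper is to show that every spherical space form admits a minimal isometric embedding into a sphere (Corollary~\ref{cor:all}). An orthonormal basis of the $\Gamma$-invariant harmonics of large degree gives a map that is almost isometric after scaling, as in \cite{BBG94}. The difficulty is to make it exactly isometric without leaving the eigenspace.

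One step of the proof borrows a viewpoint from Lauret \cite{La18}, which continues \cite{LMR16}. There the spectrum of a lens space is computed by splitting representations into weight spaces for a maximal torus containing $\Gamma$, and by sorting the weights according to their \emph{one-norm}. We apply this splitting to endomorphisms of an eigenspace, and to one element $\gamma\in\Gamma$ at a time, so that $\Gamma$ need not be abelian. Small representations contain only weights of small one-norm. On those weights a certain operator attached to $\gamma$ can be inverted using only small representations (Lemma~\ref{lem:estimates}(ii)). The rest of the proof is analytic. It adapts familiar tools: John's equation for the X-ray transform \cite{Jo38}, Carleman weights, Holmgren's argument, semiclassical measures and propagation of singularities (see \cite{Ho} and \cite{Zw12}).

Section~\ref{sec:results} fixes the notation and states the results, which are proved in Section~\ref{sec:proofs}.

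\section{Results}\label{sec:results}
In even dimensions the only spherical space forms are spheres and real projective spaces, which are embedded by the standard immersions of degrees $1$ and $2$. So let $d=2n-1$ with $n\geq2$, let $G=\SO(2n)$, and let $\Gamma\subset G$ be a finite group acting freely on $S^d$.

Let $(\rho,H_k)$ be the representation of $G$ on complex spherical harmonics of degree $k$. We give $\End(H_k)$ the Hilbert--Schmidt inner product and the action of $G$ by conjugation. Its irreducible constituents have highest weights $a\varepsilon_1+b\varepsilon_2$ with $a\geq|b|$, where $b\geq0$ unless $n=2$ (see \cite{dCW71}). We call $(a,b)$ the \emph{type} and $a$ the \emph{frequency} of the constituent. For $N\geq0$ we set
\[
\A_N=\text{the sum of the constituents of $\End(H_k)$ with $|b|\leq N$}.
\]
We view the standard isometric immersion as a map $F_{\Id}$ from $S^d$ to the real harmonics in $H_k$. For a real symmetric $A\geq0$ in $\End(H_k)$ put $F_A=A^{1/2}F_{\Id}$. The coordinates of $F_A$ span the range of $A$.

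The following criterion is known (\cite{Ta66}, \cite{dCW71}).

\begin{theorem}\label{thm:known}
Let $N\geq2$, and suppose that $A-\Id$ is orthogonal to $\A_N$. Then the tensors $\la\nabla^iF_A,\nabla^jF_A\ra$ with $i+j\leq N$ are the same as for $F_{\Id}$. In particular, $F_A$ is a minimal isometric immersion into a sphere.
\end{theorem}

Indeed, these tensors depend linearly and equivariantly on $A$. By the branching law from $\SO(2n)$ to $\SO(2n-1)$, a type with $|b|>N$ does not occur among tensor fields of order at most $N$.

We call $k$ \emph{admissible} if $k$ is even or $-1\notin\Gamma$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\geq0$. For every sufficiently large admissible $k$, there is a real symmetric $A\geq0$ in $\End(H_k)$ whose range is the space $H_k^\Gamma$ of invariants and such that $A-\Id$ is orthogonal to $\A_N$.
\end{theorem}

We now state the geometric consequences.

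\begin{corollary}\label{cor:degree}
For every sufficiently large admissible $k$, the space $\Gamma\ba S^d$ admits a full minimal isometric immersion of degree $k$ into a sphere of dimension $\dim H_k^\Gamma-1$. If $k$ is odd or $-1\in\Gamma$, it admits such an embedding.
\end{corollary}

\begin{corollary}\label{cor:all}
Every spherical space form of dimension at least two admits a minimal isometric embedding into a round sphere.
\end{corollary}

By Theorem~\ref{thm:known}, the embedding can also be required to have the same extrinsic invariants as the standard immersion up to any given order. The proof does not give an explicit bound for the degree.

\section{Minimal immersions of space forms}\label{sec:proofs}
After fixing notation we prove five lemmas. Then we prove Theorem~\ref{thm:main} and its corollaries.

\begin{notation}\label{notation}
We identify $\fg=\so(2n)$ with $\bigwedge^2\R^{2n}$, so that $x\wedge y$ has norm one when $x,y$ are orthonormal. The unit decomposable bivectors form the quadric $Q$ of oriented planes, and $-c$ is the plane $c$ with the opposite orientation. Let $\psi_c\in H_k$ be a unit highest weight vector for the rotations of $c$, and let $\Pi_c$ be the projection onto $\C\psi_c$. With $d_k=\dim H_k$, the Toeplitz operator of a function $\varphi$ on $Q$ is $T_\varphi=d_k\int_Q\varphi(c)\Pi_c\,dc$, where $dc$ is the invariant probability measure. The map $\varphi\mapsto T_\varphi$ is equivariant and onto $\End(H_k)$. Moreover $T_1=\Id$, and $d_k^{-1}\la T_\varphi,T_{\varphi'}\ra\to\la\varphi,\varphi'\ra$ as $k\to\infty$.

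For $Z\in\fg$, let $L_Z$ and $R_Z$ be left and right multiplication by $-i\,d\rho(Z)$ on $\End(H_k)$. Then $\Lambda_Z=L_Z-R_Z$ generates the action by conjugation. We regard $L$, $R$, $\Lambda$ as $\fg$-valued operators, and put $u=L/k$ and $u'=R/k$. Integration by parts gives
\begin{equation}\label{eq:symbol}
u_ZT_\varphi=T_{\la c,Z\ra\varphi+k^{-1}D_Z\varphi},\qquad
u'_ZT_\varphi=T_{\la c,Z\ra\varphi+k^{-1}D'_Z\varphi},
\end{equation}
with differential operators $D_Z$, $D'_Z$ independent of $k$.

Let $\fr$ act by the scalar $a$ on the type $(a,b)$, and let $Y_{\leq\ell}$ be the part of $Y$ of frequency at most $\ell$. The operators $u_Z$ and $u'_Z$ transform like $\fg$, so they change $a$ and $b$ by at most one. We write $u=u^\downarrow+u^0+u^\uparrow$ according to the change in $a$, and we put $\lambda=\Lambda/(\fr+1)$.

Let $\gamma_0=1,\gamma_1,\dots,\gamma_r$ represent the cosets of $\Gamma_0=\Gamma\cap\{\pm1\}$ in $\Gamma$. We may assume $r\geq1$, since otherwise $A=\Id$ proves Theorem~\ref{thm:main}. Because the action is free, no element of $\Gamma\smallsetminus\Gamma_0$ has a real eigenvalue. We set
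\[
\Sigma=\{c\in Q: c\wedge\gamma_ic=0\text{ for some }1\leq i\leq r\}.
\]
This is a $\Gamma$-invariant algebraic set. It consists of the planes that meet one of these translates.
\end{notation}

For an oriented $4$-plane $I\subset\R^{2n}$, let $\Pf_I(w)$ be the component of $\frac12w\wedge w$ along $I$. The operator $\Pf_I(\Lambda)$ acts by $(a'+1)b'$ on an $\so(I)$-type $(a',b')$. The Casimir operator $C_I$ of $\so(I)$ acts on it by $(a'+1)^2+b'^2-1$. Hence
\[
J_{I,M}=\prod_{j=0}^M\big(\Pf_I(\Lambda)^2-j^2(C_I+1)+j^4\big)
\]
acts on that type by
\begin{equation}\label{eq:eigen}
\prod_{j=0}^M(b'^2-j^2)\big((a'+1)^2-j^2\big).
\end{equation}
By the branching laws, the type $(a,b)$ contains only $\so(I)$-types with $a'\leq a$ and $|b'|\leq|b|$, and it contains one with $a'=a$ and $|b'|=|b|$. Thus $\A_M$ is the common kernel of the $J_{I,M}$. Also, $\Pf_I(\Lambda)/(\fr+1)$ has norm at most $M$ on $\A_M$.

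Writing $\rho(\gamma)$ for left multiplication, we define
\[
\LL^\gamma_{I,M}=k^{-4M-4}\rho(\gamma)\,J_{I,M}\,\rho(\gamma)^{-1}.
\]
This self-adjoint operator annihilates $\rho(\gamma)\A_M$. It is a polynomial of degree $4M+4$ in $u,u'$, equal to $\Pf_I(\gamma^{-1}u-u')^{2M+2}+O(1/k)$. In particular it is bounded uniformly in $k$, and it maps $\rho(\gamma')\A_M$ into $\rho(\gamma')\A_{5M+4}$ for every $\gamma'\in G$. We put $q_{\gamma,I}(w)=\Pf_I(\gamma^{-1}w-w)$. For decomposable $w$, this is the component of $-w\wedge\gamma^{-1}w$ along $I$.

If $\gamma$ has no real eigenvalue, we fix a maximal torus $\T\ni\gamma$, with Lie algebra $\ft$ and invariant planes $V_1,\dots,V_n$. Let $\mathcal I_\gamma$ be the set of the $4$-planes $V_i\oplus V_j$. For orthonormal vectors $x,\eta$, let $S(x,\eta)$ be the unit sphere of $\{x,\eta\}^\perp$.

\begin{lemma}\label{lem:geometry}
Let $x,\eta$ be orthonormal.
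\begin{enumerate}
\item[(i)] If $\alpha^2+\beta^2=1$ and $\beta\neq0$, then $x\wedge(\alpha\eta+\beta\zeta)\notin\Sigma$ for some $\zeta\in S(x,\eta)$.
\item[(ii)] Let $\gamma$ have no real eigenvalue, and let $0\neq z\in\C x+\C\eta$. If $z=x$ or $x\wedge\eta\perp\ft$, then $q_{\gamma,I}(z\wedge\zeta)\neq0$ for some $I\in\mathcal I_\gamma$ and $\zeta\in S(x,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=2$, and let $\gamma$ have angles $\theta_1,\theta_2\notin\pi\mathbb Z$. Choose orthonormal bases $e_i,f_i$ of $V_i$ with $x=\cos s\,e_1+\sin s\,e_2$. Write $\xi\perp x$ as $y_0(\cos s\,e_2-\sin s\,e_1)+y_1f_1+y_2f_2$. Expanding the determinant shows that $x\wedge\xi\wedge\gamma x\wedge\gamma\xi$ is a nonzero multiple of
\[
y_0^2+y_1^2\sin^2s+y_2^2\cos^2s+2\kappa\,y_1y_2\sin s\cos s,
\qquad|\kappa|=\frac{1-\cos\theta_1\cos\theta_2}{|\sin\theta_1\sin\theta_2|}\geq1 .
\]
The eigenvalues of this form are $1$, $\mu$ and $1-\mu$, with $\mu\geq1$. If $\mu=1$, its zero set is a line. If $\mu>1$, it is a nondegenerate cone that is not circular. In both cases it contains no circle of the unit sphere of $x^\perp$.

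(i) The sphere $S(x,\eta)$ is not a finite union of proper algebraic subsets, so it suffices to treat one $\gamma=\gamma_i$. We have just done so for $n=2$. In general, a plane that meets its image under $\gamma$ is spanned by $y$ and $\gamma y$ for some $y$. If it contains $x$, then $y=(s_1+s_2\gamma)^{-1}x$ with real $(s_1,s_2)\neq0$. These planes form a curve, whereas $\dim S(x,\eta)\geq3$ for $n\geq3$.

(ii) Let $z=x$, and choose $I\in\mathcal I_\gamma$ on which $x$ has a nonzero projection $x_I$. If $q_{\gamma,I}(x\wedge\zeta)$ vanishes on $S(x,\eta)$, then it vanishes on $\eta^\perp$. The projection of $\eta^\perp$ to $I$ contains $x_I$ and has dimension at least $3$. So it contains a plane orthogonal to $x_I$, which contradicts the first paragraph.

Now let $x\wedge\eta\perp\ft$. The projections of $x$ and $\eta$ to each $V_i$ are then proportional. So there are orthonormal bases $e_i,f_i$ of $V_i$ with $x,\eta\in\sum\R e_i$. Write $z=\sum z_ie_i$, choose $i$ with $z_i\neq0$, and choose $j\neq i$. For $I=V_i\oplus V_j$ and $\zeta=f_j$ we get $q_{\gamma,I}(z\wedge\zeta)=\pm z_i^2\sin\theta_i\sin\theta_j\neq0$.
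\end{proof}

The next lemma reduces estimates on $\A_M$ to Lemma~\ref{lem:geometry}. When we evaluate a polynomial on operators, the factors of each monomial are taken in some fixed order.

\begin{lemma}\label{lem:limit}
Fix $M$ and polynomials $p_1,\dots,p_m$ on $\fg$, with $p_1\not\equiv0$ on $Q$. Let $k_j\to\infty$, and let $Y_j\in\A_M\subset\End(H_{k_j})$ be unit vectors involving only frequencies $o(k_j)$. Let $t_j$ be functions with values in $[0,1]$, equal to $1$ on intervals $[0,a_j]$ with $a_j\to\infty$, and such that $\sup_a|t_j(a+1)-t_j(a)|\to0$. Put
\[
t=t_j(\fr),\qquad\tilde u=u^\downarrow+t\,u^0+t^2u^\uparrow .
\]
Suppose that $p_i(\tilde u)Y_j\to0$ for all $i$. Then there are orthonormal $x,\eta$ and $t_0\in[0,1]$ such that
\[
p_i(z\wedge\zeta)=0\quad\text{for all $i$ and all }\zeta\in S(x,\eta),
\qquad z=\tfrac{1+t_0^2}2\,x+\sqrt{-1}\,\tfrac{1-t_0^2}2\,\eta .
\]
If also $(1-t)\lambda_ZY_j\to0$ for all $Z\in\ft$, then we may arrange that $t_0=1$ or $x\wedge\eta\perp\ft$.
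\end{lemma}

\begin{proof}
We pass to subsequences without comment. On $G$-finite functions, the functional $\varphi\mapsto\lim d_{k_j}^{-1/2}\la T_\varphi,Y_j\ra$ is bounded in the norm of $L^2(Q)$. By \eqref{eq:symbol} it vanishes on multiples of $\bar p_1$, because $t=1$ on bounded frequencies for large $j$. These multiples are dense, so the functional is zero. Hence $(Y_j)_{\leq\ell}\to0$ for each fixed $\ell$. In what follows we may therefore neglect terms of size $O(1/\fr)$.

The operators $u_Z$, $\lambda_Z$ and $t$ are self-adjoint and uniformly bounded, and they change types by bounded amounts. Their commutators are $O(1/\fr)+o(1)$. Hence there is a compactly supported probability measure $\nu$ on $\fg\times\fg\times[0,1]$ such that
\[
\la f(u,\lambda,t)Y_j,Y_j\ra\to\int f\,d\nu\qquad\text{for every polynomial $f$}.
\]
In particular, $f(u,\lambda,t)Y_j\to0$ if and only if $f=0$ on $\supp\nu$.

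We next locate $\supp\nu$. We have $|L|^2=|R|^2=k(k+d-1)$ and $\Pf_I(L)=\Pf_I(R)=0$. It follows that
\[
(L\wedge\Lambda)_I=\Pf_I(\Lambda),\qquad2\la L,\Lambda\ra=|\Lambda|^2 .
\]
On each $\A_{M'}$ we have $\Pf_I(\Lambda)=O(\fr+1)$ and $|\Lambda|^2=\fr^2+(d-1)\fr+O(1)$. Therefore, on $\supp\nu$, both $u$ and $\lambda$ are decomposable unit bivectors, $u\wedge\lambda=0$ and $\la u,\lambda\ra=0$. This means that
\[
u=x\wedge\zeta,\qquad\lambda=x\wedge\eta,\qquad\text{with $x,\eta,\zeta$ orthonormal}.
\]

Compute the commutator of $|\Lambda|^2$ with $u$, first from the formula above and then from the commutation relations of $\fg$. This gives
\[
u^\uparrow-u^\downarrow=[\fr,u]=\pm\sqrt{-1}\,[\lambda,u]_\fg+O(1/\fr),
\]
where $[\cdot,\cdot]_\fg$ is the Lie bracket and the sign depends only on conventions. A second commutator with $\fr$ gives $u^\uparrow+u^\downarrow=-[\lambda,[\lambda,u]_\fg]_\fg+O(1/\fr)$. So $\tilde u$ is a polynomial in $(u,\lambda,t)$, up to terms that we neglect. At the point above, its value is $z\wedge\zeta$, possibly after replacing $\eta$ by $-\eta$.

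It remains to show that a polynomial $f$ vanishing on $\supp\nu$ still vanishes when $\zeta$ is moved within $S(x,\eta)$. Let $W=\Pf_I(\Lambda)/(\fr+1)$. It is self-adjoint and bounded on each $\A_{M'}$. It commutes with $t$, and on $\A_{M'}$ we have
\[
[W,\lambda]=O(1/\fr),\qquad\sqrt{-1}\,[W,u]=\pm[*\lambda_I,u]_\fg+O(1/\fr).
\]
Here $*\lambda_I$ is the Hodge dual in $I$ of the projection of $\lambda$ to $\bigwedge^2I$. Let $v_I$ be the vector field $\dot u=[*\lambda_I,u]_\fg$, $\dot\lambda=0$, $\dot t=0$. For any polynomial $g$, the operator $fg$ and its adjoint send $Y_j$ to $0$ in the limit. Hence $\la[W,fg]Y_j,Y_j\ra\to0$, that is, $\int(v_If)g\,d\nu=0$. So $v_If$ vanishes on $\supp\nu$, and so do all the $v_I^mf$. By analyticity, $f$ vanishes on the flow lines of $v_I$ through $\supp\nu$.

For $I$ spanned by orthonormal vectors $x,\eta,\zeta,\zeta'$, this flow moves $\zeta$ along the great circle through $\zeta'$. These circles cover $S(x,\eta)$. Any point of $\supp\nu$ now gives the assertions.
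\end{proof}

\begin{lemma}\label{lem:estimates}
Fix $M\geq0$.
\begin{enumerate}
\item[(i)] There are a real $\chi\in C_c^\infty(Q\smallsetminus\Sigma)$ and $\epsilon,C>0$ such that, for large $k$, every $Y\in\A_M$ with $Y=Y_{\leq\epsilon k}$ satisfies $\|Y\|\leq C\|T_\chi Y\|$.
\item[(ii)] Let $\gamma$ have no real eigenvalue. There are $\delta,C,\ell_0>0$ such that, for $\ell_0\leq\ell\leq\sqrt k$ and all $B\in\A_M$,
\[
\|B_{\leq\delta\ell}\|\leq C\sum_{I\in\mathcal I_\gamma}\|(\LL^\gamma_{I,M}B)_{\leq\ell}\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p(w)=\prod_{i=1}^r|w\wedge\gamma_iw|^2$, whose zero set in $Q$ is $\Sigma$. We claim that $\|Y\|\leq C\|p(u)Y\|$ for suitable $\epsilon,C$ and large $k$. Otherwise Lemma~\ref{lem:limit}, with $t_j\equiv1$, would contradict Lemma~\ref{lem:geometry}(i) with $\alpha=0$. Now choose $\chi$ with $|p(1-\chi)|\leq1/(2C)$ on $Q$. The assertion follows because $p(u)=T_pT_\chi+T_{p(1-\chi)}+O(1/k)$ in operator norm.

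(ii) Suppose that the estimate fails along a sequence with $\delta\to0$ and $C,\ell\to\infty$. Conjugation by $\T$ commutes with $\fr$, and with $\LL^\gamma_{I,M}$ for $I\in\mathcal I_\gamma$. Every weight $\mu$ of the type $(a,b)$ has one-norm $\|\mu\|_1\leq a+|b|$. So we may project $B$ to the weights with
\begin{equation}\label{eq:onenorm}
\|\mu\|_1\leq\delta\ell+M .
\end{equation}
This does not change the left side of the estimate and does not increase the right side.

Let $t(a)=\min(1,\max(0,2-2a/\ell))$, let $w(a)=\prod_{0\leq i<a}t(i)$, and put $Y=w(\fr)B$. Then $\|Y\|\geq\|B_{\leq\delta\ell}\|>0$, and we normalize so that $\|Y\|=1$. Only frequencies at most $\ell+1=o(k)$ occur in $Y$.

Put $D=4M+4$. Write $\LL^\gamma_{I,M}=\sum_{|s|\leq D}\LL_s$, where $\LL_s$ lowers the frequency by $s$. We have
\[
w(a+D)=t(a+s)\cdots t(a+D-1)\,w(a+s),
\]
and the product of the $t$'s equals $t(a)^{D-s}+O(1/\ell)$. Hence
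\[
w(\fr+D)\,\LL^\gamma_{I,M}B=\sum_st(\fr)^{D-s}\LL_sY+o(1)=q_{\gamma,I}(\tilde u)^{2M+2}Y+o(1).
\]
The last step uses that $u-u'=\Lambda/k$ is $o(1)$ on the frequencies involved. The left side has norm at most $\|(\LL^\gamma_{I,M}B)_{\leq\ell}\|$, which tends to $0$.

Finally, $t(a)\neq1$ only for $a>\ell/2$. So \eqref{eq:onenorm} gives $(1-t)\lambda_ZY\to0$ for $Z\in\ft$. Now Lemma~\ref{lem:limit} contradicts Lemma~\ref{lem:geometry}(ii).
\end{proof}

The point of (ii) is that the frequencies of $B$ above $\ell$ may be arbitrarily large without affecting the estimate.

Types are also defined for functions and distributions on $Q$. Let $\pr_N$ be the projection onto the types with $|b|\leq N$.

\begin{lemma}\label{lem:positive}
For every compact $K\subset Q\smallsetminus\Sigma$ there is $\varphi\in C_c^\infty(Q\smallsetminus\Sigma)$ with $\varphi\geq0$, $\varphi>0$ on $K$ and $\pr_N\varphi=1$.
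\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:estimates}(i) to $Y=T_f$, with $f$ a $G$-finite function, and let $k\to\infty$. We get $\|f\|\leq C\|\chi f\|$ on $\pr_NL^2(Q)$. So $U=\pr_N\chi^2$ is invertible on this space. The map $g\mapsto gUg^{-1}$ is smooth in operator norm, and hence so is $g\mapsto gU^{-1}g^{-1}$. Thus $U^{-1}$ acts continuously on the space $\mathcal F$ of real smooth functions $f$ with $\pr_Nf=f$.

Enlarge $K$ so that it contains $\supp\chi$. Let $\mathcal C\subset\mathcal F$ be the convex cone of all $\pr_N\varphi$ with $\varphi\in C_c^\infty(Q\smallsetminus\Sigma)$, $\varphi\geq0$ and $\varphi>0$ on $K$. It is open, because $f\mapsto\chi^2U^{-1}f$ is a continuous right inverse of $\pr_N$. Suppose that $1\notin\mathcal C$. The Hahn--Banach theorem gives a real distribution $h=\pr_Nh\neq0$ with $h\geq0$ on $Q\smallsetminus\Sigma$ and $h(1)\leq0$. We show that $h\geq0$ everywhere, which is a contradiction.

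Let $F\subset\Sigma$ be the set of points that have no neighborhood on which $h\geq0$, and suppose that $F\neq\emptyset$. Take an irreducible component of the real Zariski closure of $F$. Let $W$ be the set of its nonsingular points that lie on no other component. Then $W\subset\Sigma$ is a manifold, and $F\cap W$ is Zariski dense in it.

The distribution $h$ satisfies the differential equations $J_{I,N}h=0$. A covector at $c$ has a moment $\lambda\in c\wedge c^\perp\subset\fg$, and the principal symbol of $J_{I,N}$ is $\Pf_I(\lambda)^{2N+2}$. So the wave front set of $h$ lies in $\{\lambda\wedge\lambda=0\}$, by \cite[Thm.~8.3.1]{Ho}.

Let $c\in F\cap W$, and suppose that some conormal to $W$ at $c$ has $\lambda\wedge\lambda\neq0$. Write it as $df$, where $f$ vanishes on $W$ near $c$. For every smooth $\phi\geq0$ supported close to $c$, the push-forward $f_*(\phi h)$ is then a smooth function on $\R$. It is nonnegative away from $0$, and hence everywhere. So $h(\phi)\geq0$, contrary to $c\in F$.

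Thus all conormals at points of $F\cap W$ satisfy $\lambda\wedge\lambda=0$. By Zariski density, this holds on the whole conormal bundle of $W$. That bundle is Lagrangian, so the Hamiltonian field of each $\Pf_I(\lambda)$ is tangent to it. Take a conormal of unit moment at a point $c\in W$. We can write $\lambda=x\wedge\eta$ and $c=x\wedge\zeta$, with $x,\eta,\zeta$ orthonormal. As in Lemma~\ref{lem:limit}, the flows move $\zeta$ along all the great circles of $S(x,\eta)$ through it. An arc of each circle gives planes in $\Sigma$, and hence so does the whole circle. This contradicts Lemma~\ref{lem:geometry}(i).
\end{proof}

We need some standard facts about Berezin--Toeplitz operators (\cite{BG81}, \cite{Ch03}). A family $Y=(Y_k)$ with $Y_k\in\End(H_k)$, defined for infinitely many $k$, is \emph{tempered} if $\|Y_k\|=O(k^C)$ for some $C$. It is \emph{negligible} if $\|Y_k\|=O(k^{-\infty})$. The \emph{microsupport} $\MS(Y)\subset Q\times Q$ of a tempered family is the complement of the set of points near which $\la Y_k\psi_{c'},\psi_c\ra=O(k^{-\infty})$ uniformly. It is empty if and only if $Y$ is negligible.

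The space $\End(H_k)$ consists of the holomorphic sections of the $k$-th power of a positive line bundle on $Q\times\overline Q$. The operators $u$ and $u'$ are Toeplitz operators there, with principal symbols $c$ and $c'$. Toeplitz operators form an algebra with a local symbol calculus, and smooth functions of self-adjoint ones are again Toeplitz operators. If $O$ is one with principal symbol $\sigma$, then
\[
\MS(OY)\subset\MS(Y)\subset\MS(OY)\cup\{\sigma=0\}.
\]
If $O$ is self-adjoint, then an arc of a Hamiltonian trajectory of $\sigma$ that avoids $\MS(OY)$ either lies in $\MS(Y)$ or avoids it. This is propagation of singularities (compare \cite[\S12.3]{Zw12}). It follows by solving $\dot O_s=\sqrt{-1}\,k[O,O_s]+O(k^{-\infty})$ with a cutoff $O_0$ and differentiating $\|O_sY\|^2$.

We set $E=\{(c,-\gamma c):c\in Q,\ \gamma\in\Gamma\}$. This set is disjoint from the diagonal of $Q\times Q$. Indeed, an isometry that reverses the orientation of a plane has the eigenvalues $1$ and $-1$.

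\begin{lemma}\label{lem:propagation}
Let $\gamma\in\Gamma$, and let $Y$ be tempered with $\MS(Y)\subset\Sigma\times Q$. If $\MS(\LL^\gamma_{I,M}Y)\subset E$ for all $I$, then $\MS(Y)\subset E$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $\rho(\gamma)^{-1}Y$, we may assume that $\gamma=1$. Let $(c,c')\in\MS(Y)\smallsetminus E$. The principal symbols $\Pf_I(c-c')^{2M+2}$ vanish there, so $c\wedge c'=0$.

Suppose that $c'\neq c$. Since also $c'\neq-c$, we can write
\[
c=x\wedge(\alpha\eta+\beta\zeta),\qquad c'=x\wedge(-\alpha\eta+\beta\zeta),
\]
with $x,\eta,\zeta$ orthonormal and $\alpha,\beta>0$. By Lemma~\ref{lem:geometry}(i), some great circle of $S(x,\eta)$ through $\zeta$ gives only finitely many planes $c$ in $\Sigma$. Let $I$ be spanned by $x$, $\eta$ and this circle.

The self-dual and anti-self-dual parts of $c-c'=2\alpha\,x\wedge\eta$ in $\bigwedge^2I$ are both nonzero. So the Casimir operators of the two simple factors of $\so(I)$ are elliptic at $(c,c')$. Taking their square roots, we see that $a'/k$ and $b'/k$ are self-adjoint Toeplitz operators near this point. By \eqref{eq:eigen}, $\LL^1_{I,M}$ is there a product of commuting factors, which are either elliptic or of the form $(b'\pm j)/k$. The latter have a common principal symbol, whose flow moves $\zeta$ along the chosen circle. Arbitrarily short arcs of this trajectory through $(c,c')$ contain points outside $\Sigma\times Q$. Applying propagation to one factor at a time, we get $(c,c')\notin\MS(Y)$, a contradiction.

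So $\MS(Y)$ lies in the union of $E$ and the diagonal. Apply to $Y$ a Toeplitz cutoff equal to $1$ near the diagonal and to $0$ near $E$, and call the result $Y'$. Then $\MS(Y')$ is the part of $\MS(Y)$ on the diagonal, and all the $\LL^1_{I,M}Y'$ are negligible. This holds uniformly in $I$, since the $J_{I,M}$ span a finite-dimensional subspace of the enveloping algebra.

On a type with $|b|>M$, each $J_{I,M}$ has a nonzero integer eigenvalue. So the average of $J_{I,M}^2$ over $I$ acts on that type by a scalar that is at least $d_k^{-2}$. Hence the component of $Y'$ orthogonal to $\A_M$ is negligible. The part of frequency greater than $\epsilon k$ is negligible too, because the symbol $|c-c'|^2$ of $|\Lambda|^2/k^2$ vanishes on the diagonal. Finally, $T_\chi Y'$ is negligible for $\chi$ supported off $\Sigma$. By Lemma~\ref{lem:estimates}(i), $Y'$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
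Let $k$ be admissible. Then $P=\frac1{r+1}\sum_{i=0}^r\rho(\gamma_i)$ is the projection onto $H_k^\Gamma$. It suffices to find a Hermitian $A$ with the stated properties, since we may average it with its complex conjugate. Suppose that there is none, for infinitely many $k$. We reach a contradiction through four claims.

\begin{claim}\label{claim:dual}
For these $k$ there is a Hermitian $B\in\A_N$ such that
\[
X:=\sum_{i=0}^r\rho(\gamma_i)B\geq0,\qquad\tr B\leq0,
\]
and either $X\neq0$ or $\tr B<0$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
The operators $A\geq0$ with range $H_k^\Gamma$ project to a convex cone in the Hermitian part of $\A_N$. This cone is open in its span, and it does not contain $\Id$. If $\Id$ is not in the span, there is $B$ with $PBP=0$ and $\tr B<0$. Otherwise, separation inside the span gives $B$ with $0\neq PBP\geq0$ and $\tr B\leq0$. Averaging $B$ under conjugation by $\Gamma$ changes neither $PBP$ nor $\tr B$. After averaging, $X=(r+1)PBP$.
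\end{proof}

Set $N_1=N$ and $N_{i+1}=5N_i+4$. For oriented $4$-planes $I_1,\dots,I_r$, put
\[
\LL=\LL^{\gamma_r}_{I_r,N_r}\cdots\LL^{\gamma_1}_{I_1,N_1}.
\]
The first $i-1$ factors to act send $\rho(\gamma_i)B$ into $\rho(\gamma_i)\A_{N_i}$, which the next factor annihilates. Hence
\begin{equation}\label{eq:peel}
\LL X=\LL B\in\A_{N_{r+1}} .
\end{equation}

\begin{claim}\label{claim:low}
There are $\delta',C>0$ such that $\|B_{\leq\ell}\|\leq C\|X\|$ for $\ell=\delta'\sqrt k$ and large $k$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Apply Lemma~\ref{lem:estimates}(ii) to $B$ with $\gamma_1$, then to each $\LL^{\gamma_1}_{I_1,N_1}B$ with $\gamma_2$, and so on. This bounds $\|B_{\leq\ell}\|$ by a constant times a finite sum of terms $\|\LL B\|$. Now use \eqref{eq:peel}.
\end{proof}

In particular, $X=0$ would imply $\tr B=0$. So $X\neq0$ for large $k$, and we normalize so that $\|X\|=1$.

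\begin{claim}\label{claim:support}
$\MS(X)\subset\Sigma\times Q$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Let $\phi$ be a smooth function supported where $\prod_iq_{\gamma_i,I_i}\neq0$, for some $I_1,\dots,I_r$. By \eqref{eq:symbol}, $\LL^*T_f=T_{\mathcal Df}$, where $\mathcal D$ is a polynomial in $1/k$ whose coefficients are differential operators. Its constant term is multiplication by $\prod_iq_{\gamma_i,I_i}^{2N_i+2}$. So for each $m$ we can solve $\mathcal Df=\phi+O(k^{-m})$, with $f$ bounded in $C^\infty(Q)$. Truncating $f$ at frequency $\ell/2$ changes it by $O(k^{-\infty})$ in $C^\infty(Q)$. After this truncation, $\LL^*T_f$ has frequency at most $\ell$ for large $k$. By \eqref{eq:peel},
\[
\la X,\LL^*T_f\ra=\la B,\LL^*T_f\ra=\la B_{\leq\ell},\LL^*T_f\ra .
\]
Both $X$ and $B_{\leq\ell}$ are bounded, and $m$ is arbitrary. Therefore
\begin{equation}\label{eq:test}
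\la X,T_\phi\ra=\la B_{\leq\ell},T_\phi\ra+O(k^{-\infty}).
\end{equation}
By a partition of unity, \eqref{eq:test} holds for all $\phi\in C_c^\infty(Q\smallsetminus\Sigma)$.

Now take $K$ and $\varphi$ as in Lemma~\ref{lem:positive}. By equivariance, $T_\varphi-\Id$ is orthogonal to $\A_N$, which contains $B_{\leq\ell}$. So
\[
0\leq d_k\int_Q\varphi(c)\la X\psi_c,\psi_c\ra\,dc=\tr B+O(k^{-\infty})\leq O(k^{-\infty}).
\]
The function $\la X\psi_c,\psi_c\ra$ is nonnegative and has gradient $O(k)$. Hence it is $O(k^{-\infty})$ uniformly on $K$. Since $X\geq0$, the Cauchy--Schwarz inequality gives $\la X\psi_{c'},\psi_c\ra=O(k^{-\infty})$ on $K\times Q$. As $K$ is arbitrary, the claim follows.
\end{proof}

\begin{claim}\label{claim:edge}
$\MS(X)\subset E$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Put $X_0=X$ and $X_i=\LL^{\gamma_i}_{I_i,N_i}X_{i-1}$. These families are tempered, and by Claim~\ref{claim:support} their microsupports lie in $\Sigma\times Q$. By \eqref{eq:peel}, $X_r$ is annihilated by every $\LL^1_{I,N_{r+1}}$. So Lemma~\ref{lem:propagation} gives $\MS(X_r)\subset E$, for every choice of $I_1,\dots,I_r$. The same lemma now applies to $X_{r-1}$, then to $X_{r-2}$, and so on down to $X_0$.
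\end{proof}

Since $E$ is disjoint from the diagonal, Claim~\ref{claim:edge} gives
\[
\tr X=d_k\int_Q\la X\psi_c,\psi_c\ra\,dc=O(k^{-\infty}).
\]
But $X\geq0$, so $\tr X\geq\|X\|=1$. This contradiction proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Take $A$ from Theorem~\ref{thm:main} with $N=2$. The map $F_A$ is $\Gamma$-invariant, and its image spans the real part of $H_k^\Gamma$. By Theorem~\ref{thm:known} it is the required immersion.

Now let $k$ be odd or $-1\in\Gamma$. Suppose that, for infinitely many such $k$, there are points $x,y$ in different orbits with $F_A(x)=F_A(y)$. Then all functions in $H_k^\Gamma$ take the same value at $x$ and $y$. Let $K_k$ be the reproducing kernel of $H_k$, normalized by $K_k(x,x)=1$. We obtain
\begin{equation}\label{eq:kernel}
\sum_{\gamma\in\Gamma}K_k(x,\gamma y)=\sum_{\gamma\in\Gamma}K_k(x,\gamma x).
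\end{equation}
At distance $\theta$, the kernel equals $\int_{-1}^1(\cos\theta+\sqrt{-1}\,s\sin\theta)^k\,dm(s)$, where $m$ is the probability measure proportional to $(1-s^2)^{(d-3)/2}ds$. So it tends to $0$ uniformly for $\theta$ in compact subsets of $(0,\pi)$. Along a sequence with $\theta\leq\pi/2$, its absolute value tends to $1$ only if $k\theta\to0$.

Since $\Gamma$ acts freely, the right side of \eqref{eq:kernel} tends to $|\Gamma_0|$. On the left side, $\gamma y$ can be close to $\pm x$ for at most one coset of $\Gamma_0$. Hence $K_k(x,\gamma y)\to1$ for suitable $\gamma$, and $\gamma y$ is at distance $o(1/k)$ from $\pm x$. If $k$ is odd the sign is $+$, and if $-1\in\Gamma$ we may change $\gamma$ to make it so.

Along a unit speed great circle, $F_A'$ is a vector-valued trigonometric polynomial of degree at most $k$ with $|F_A'|=1$. Bernstein's inequality gives $|F_A''|\leq k$. So $F_A$ is injective on arcs of length $1/k$. Thus $x=\gamma y$ for large $k$, a contradiction.
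\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Even dimensions were discussed at the start of Section~\ref{sec:results}. In odd dimensions, apply Corollary~\ref{cor:degree} with $k$ large, taking $k$ even if $-1\in\Gamma$ and odd otherwise.
\end{proof}

\end{document}
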